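\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\push}{\widehat{\Gamma}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dependence and negative immersions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dependence theorem of Louder and Wilton.
A bi-ordering of the free group orders the cyclic conjugates of a word
$w$. We build a pushout of graphs by making its identifications in
that order, and count the cells that are lost.

We then deduce, working entirely inside the free group, their theorems
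on the one-relator group $F/\ncl{w}$. Subgroups of rank less than the
primitivity rank $\pi(w)$ are free, non-free subgroups of rank
$\pi(w)$ are conjugate into finitely many one-relator subgroups, and
the presentation complex has negative immersions exactly when
$\pi(w)>2$.
\end{abstract}

\section{Introduction}

\subsection{One-relator groups}

Ever since Magnus proved the Freiheitssatz, a basic question about a
one-relator group $G=F/\ncl{w}$ has been which of its subgroups are
free. Louder and Wilton \cite{LW} answered it for subgroups of small
rank. Their answer, which underlies later work on coherence
\cite{LW-uniform} and hyperbolicity \cite{Linton}, is expressed by an
invariant of Puder \cite{Puder}.

\begin{definition}
An element of a free group is \emph{primitive} if it belongs to a
basis. The \emph{primitivity rank} $\pi(w)$ of $w\in F$ is the least
rank of a subgroup of $F$ in which $w$ lies and is imprimitive, or
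$\infty$ if there is no such subgroup.
\end{definition}

Thus $\pi(w)>1$ means that $w$ is neither trivial nor a proper power.
We write $\rk H$ for the least number of generators of a group $H$.

\begin{theorem}[{Low-rank subgroups \cite[Theorem 1.5]{LW}}]
\label{thm: free}
Let $F$ be a free group, and let $G=F/\ncl{w}$ with $\pi(w)>1$. Then
$G$ has finitely many freely indecomposable one-relator subgroups
$P_1,\dots,P_n$ of rank $\pi(w)$ such that, for every finitely
generated non-free subgroup $H\leq G$:
\begin{enumerate}[(i)]
\item $\rk H\geq\pi(w)$;
\item if $\rk H=\pi(w)$, then $H$ is conjugate into some $P_i$.
\end{enumerate}
\end{theorem}

The theorem has a topological companion. A compact connected 2-complex
$Y$ \emph{Nielsen reduces to a graph} if the attaching loops of its
2-cells represent, up to conjugacy, distinct members of one basis of
$\pi_1(Y^{(1)})$. In other words, a homotopy equivalence of 1-skeleta
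carries them to the attaching loops of a wedge of a graph and some
discs. A 2-complex $X$ has \emph{negative immersions} if this happens
for every compact connected $Y$ with $\chi(Y)\geq0$ that admits an
immersion (a locally injective combinatorial map) to $X$.

\begin{theorem}[{Negative immersions \cite[Theorem 1.3]{LW}}]
\label{thm: negative}
Let $F$ have finite rank, and let $X$ be the presentation complex of
$F/\ncl{w}$. Then $X$ has negative immersions exactly when $\pi(w)>2$.
\end{theorem}

\subsection{The dependence theorem}

Both results rest on an inequality in free groups. It descends from
theorems of Lyndon \cite{Lyndon}, Baumslag \cite{Baumslag} and
Duncan--Howie \cite{DH}, and it strengthens Wise's $w$-cycles
conjecture, proved in \cite{HW,LW-stackings}.

\begin{definition}
Let $v_1,\dots,v_m$ be non-trivial elements of a free group $H$. The
family is \emph{malnormal} if
$\langle v_j\rangle\cap g\langle v_k\rangle g^{-1}\neq1$, with
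$g\in H$, forces $j=k$ and $g\in\langle v_j\rangle$. It is
\emph{independent} if, for some $k$, there is a splitting
$H=H'*\langle v_k\rangle$ in which every other $v_j$ is conjugate into
$H'$, and \emph{dependent} if not.
\end{definition}

Replacing the $v_j$ by conjugates in $H$ does not affect these
properties.

\begin{theorem}[{\cite[Theorem 1.16]{LW}}]
\label{thm: algebraic}
Let $H_1,\dots,H_l$ be finitely generated subgroups of a free group
$F$, and let $x\in F$. Suppose that each $H_i$ contains a malnormal,
dependent family
\[
v_{i,j}=t_{i,j}\,x^{n_{i,j}}\,t_{i,j}^{-1}\qquad(1\leq j\leq m_i),
\]
where $m_i,n_{i,j}\geq1$, $t_{i,j}\in F$ and $t_{i,1}=1$. Then the
subgroup $K$ generated by $x$, the $H_i$ and the $t_{i,j}$ satisfies
\[
\rk K-2+\sum_{i,j}n_{i,j}\leq\sum_i(\rk H_i-1)\,.
\]
\end{theorem}

In \cite{LW}, $K$ is described as a free quotient of the fundamental
group of a graph of groups, with vertex groups $H_i$ and
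$\langle x\rangle$, into which each $H_i$ injects. Our $t_{i,j}$ are
the images of the stable letters. The full \emph{dependence theorem}
is a more general statement about graphs, Theorem \ref{thm: main}
below, and that is what we prove.

\subsection{Remarks on the proof}

All the theorems are due to Louder and Wilton, and so is the plan of
ordering the strands of $w$ in order to estimate the Euler
characteristic of a pushout. The use of orders goes back to \cite{DH}.
The proof given here is simpler in four places.

\begin{enumerate}[(i)]
\item The order, called a \emph{stacking}, is imported into \cite{LW}
from \cite{LW-stackings}, where it is constructed by induction along a
tower of cyclic covers. It can also be derived from the orderability
of torsion-free one-relator groups; see \cite[\S2.5]{LNB}. Here it is
given by a formula: compare the cyclic conjugates of $w$ in a
bi-ordering of the free group.

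\item The adjunction space, the homology of its fibres and the
filtered chain complexes of \cite{LW} are not needed. We attach one
integer to each vertex and edge of the cycle that spells $w$, and add
these integers up.

\item The up-down lemma of \cite{LW} is a homological induction that
tracks two filtrations at once. We replace it by a single minimal
choice, made without reference to the order. In graph-theoretic terms,
we choose an end block.

\item To reach Theorem \ref{thm: free}, Louder and Wilton fold van
Kampen diagrams and take a direct limit of immersed 2-complexes. We
show that one relation in $H$ is enough, and use neither diagrams nor
limits.
\end{enumerate}

Several of these steps have antecedents. Antol\'in, Dicks and
\v{S}uni\'c \cite{ADS} show directly that $F/\langle w\rangle$ has an
invariant order when $w$ is not a proper power. The observation behind
(i), that the cosets of a centraliser in a bi-ordered group inherit an
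order from the conjugacy class, belongs to that circle of ideas and is
not claimed as new. The closest work to (ii) is that of Shomroni and
Ta Shma \cite[Appendix B]{Sh1}, \cite[Appendix B]{Sh2}, who extract a
polymatroid from the argument of \cite{LW} and use it to prove an
analogue for finitely generated subgroups. Our count is in the same
spirit, but needs no theorem about polymatroids. In (iv) we use an
argument of Magnus \cite{Magnus39}. The device of adjoining conjugates
of $w$ to a subgroup, in place of a diagram, also appears in
\cite[Proposition 3.1]{KM}.

No result of \cite{LW} or \cite{LW-stackings} is used. The proof of
the dependence theorem is Section \ref{sec: proof}, and its only input
is the bi-orderability of free groups.

\section{Graphs and pushouts}

\subsection{Graphs and free groups}

A \emph{graph} consists of sets $V$ and $E$ of vertices and edges,
together called \emph{cells}, and incidence maps
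$\iota,\tau\colon E\to V$. A finite graph has characteristic
$\chi=|V|-|E|$. Morphisms send vertices to vertices and edges to
edges, and commute with $\iota$ and $\tau$. A morphism is an
\emph{immersion} if $\iota$ and $\tau$ are injective on the preimage
of each edge. A \emph{cycle} is a graph homeomorphic to a circle. An
immersion of a cycle $S$ is \emph{indivisible} if it does not factor
through a covering $S\to S'$ of degree greater than one.

Given a basis of a free group $K$, the cover of the rose corresponding
to $L\leq K$ is the \emph{Schreier graph} of $L$, whose vertices are
the cosets $Lg$. The fundamental group of a connected subgraph
containing the base vertex is a free factor of $L$.

We use the following classical facts \cite{LS,Magnus35}, along with
the fact that a non-trivial element of a free group has cyclic
centraliser and is not conjugate to its inverse.

\begin{enumerate}
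\item[(F1)] A free group has a \emph{bi-ordering}: a total order
invariant under left and right multiplication. The terms $\gamma_k$ of
its lower central series intersect trivially.
\item[(F2)] If $A$ is a free factor of $K$ and $L\leq K$, then
$A\cap L$ is a free factor of $L$.
\item[(F3)] Let $c$ be primitive in $K$, and let
$c_1,\dots,c_m\in L\leq K$ be $K$-conjugates of $c$, no two conjugate
in $L$. Then suitable $L$-conjugates of the $c_j$ form part of a basis
of $L$. In particular, an imprimitive element of $L$ remains
imprimitive in $K$.
\end{enumerate}

Fact (F1) comes from the Magnus embedding $a\mapsto1+X_a$ into
non-commuting power series: list the monomials by degree, and compare
two series at the first coefficient where they differ. The other two
are visible in the Schreier graph of $L$, for a basis of $K$ that
extends a basis of $A$ or contains $c$. In (F3), the $c_j$ are
represented by distinct loops of length one.

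\subsection{The dependence theorem for graphs}

Consider a commutative square of finite graphs
\[
\begin{tikzcd}
P\arrow{r}{\sigma}\arrow[swap]{d}{\lambda} & S\arrow{d}{w}\\
\Gamma\arrow{r}{h} & \Omega
\end{tikzcd}
\]
in which $S$ is a cycle, $w$ is an immersion and $\sigma$ is a
covering of degree $d$. The graphs $P$ and $\Gamma$ may be
disconnected, and $h$ need not be an immersion. For each cell $s$ of
$S$, put
\[
A_s=\lambda(\sigma^{-1}(s))\,.
\]
The \emph{pushout} $\push$ is obtained from $\Gamma\sqcup S$ by
identifying $\lambda(p)$ with $\sigma(p)$ for every cell $p$ of $P$.
It maps naturally to $\Omega$. If $d\geq1$, it is just $\Gamma$ with
each set $A_s$ merged into a single cell.

\begin{definition}
The square is \emph{branched} if $|A_e|=d$ for every edge $e$ of $S$.
A \emph{boundary edge} is an edge of $\Gamma$ with exactly one
preimage in $P$. The square is \emph{weakly dependent} if some edge of
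$w(S)$ is the image of at most one boundary edge.
\end{definition}

These are the hypotheses of \cite{LW}, where $\push$ is called
$\Gamma_W$. Indeed, if $\lambda$ and $w$ are viewed as attaching maps
of 2-complexes, the first condition says that distinct sides of
2-cells along an edge of $\Gamma$ have distinct images, which is to
say that the maps on vertex links are immersions.

\begin{theorem}[{Dependence theorem \cite[Theorem 2.21]{LW}}]
\label{thm: main}
If the square is branched and weakly dependent, and $w$ is
indivisible, then
\[
\chi(\Gamma)+d-1\leq\chi(\push)\,.
\]
\end{theorem}

Before proving this, we translate it into algebra.

\begin{proof}[Proof of Theorem \ref{thm: algebraic}]
Replacing $x$ by a root in $K$ only increases the $n_{i,j}$, so we may
assume that $x$ is not a proper power in $K$. Choose a basis of $K$ in
which $x$ is cyclically reduced, let $\Omega$ be the corresponding
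rose, and let $w\colon S\to\Omega$ be the indivisible cycle that
spells $x$ from a vertex $s_0$.

In the Schreier graph of $H_i$, the word $x^{n_{i,j}}$ spells a closed
path $P_{i,j}$ at the vertex $H_it_{i,j}$. Let $\Gamma_i$ be a finite
connected subgraph, with fundamental group $H_i$, that contains these
paths and the paths spelling the $t_{i,j}$ from the base vertex. Let
$\Gamma=\coprod\Gamma_i$, and let $P$ be the disjoint union of the
cycles that parametrise the $P_{i,j}$. This gives a square with
\[
d=\sum_{i,j}n_{i,j}\qquad\text{and}\qquad
\chi(\Gamma)=-\sum_i(\rk H_i-1)\,.
\]

The square is branched. Otherwise two edges of $P$ have the same
images in $S$ and in $\Gamma$. As $h$ is an immersion, following them
round $S$ gives two vertices of $P$ over $s_0$ with the same image in
$\Gamma$. That is,
\[
H_it_{i,j}x^p=H_it_{i,k}x^q,\qquad 0\leq p<n_{i,j},\quad
0\leq q<n_{i,k},\quad (j,p)\neq(k,q)\,.
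\]
The element $g=t_{i,j}x^{p-q}t_{i,k}^{-1}$ of $H_i$ conjugates a
non-trivial power of $v_{i,k}$ into $\langle v_{i,j}\rangle$. By
malnormality $j=k$ and $g\in\langle v_{i,j}\rangle$, so $n_{i,j}$
divides $p-q$, a contradiction.

There are no boundary edges. If $f$ were one, crossed by $P_{i,k}$,
then $f$ would not separate $\Gamma_i$, and $\pi_1(\Gamma_i)$ would be
the free product of $\pi_1(\Gamma_i\smallsetminus f)$ and the cyclic
group generated by $P_{i,k}$. The other $P_{i,j}$ avoid $f$, so the
family would be independent.

Finally, the vertices $H_it_{i,j}$, which include the base vertices,
all lie in $A_{s_0}$. So $\push$ is connected, and $x$, the $t_{i,j}$
and the elements of the $H_i$ are all spelled by loops at one vertex
of $\push$. Hence $\pi_1(\push)$ surjects onto $K$, and
$\chi(\push)\leq1-\rk K$. Now apply Theorem \ref{thm: main}.
\end{proof}

\section{Proof of the dependence theorem}
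\label{sec: proof}

We work under the hypotheses of Theorem \ref{thm: main}. If $d\leq1$
then $\chi(\push)=\chi(\Gamma)$, so assume that $d\geq2$.

\subsection{Stackings}

\begin{lemma}\label{lem: order}
There are total orders on the vertices and on the edges of $S$ such
that, if $e<e'$ and $w(e)=w(e')$, then $\iota(e)<\iota(e')$ and
$\tau(e)<\tau(e')$.
\end{lemma}

\begin{proof}
Bi-order the free group on the edges of $\Omega$, and fix a direction
of travel round $S$. For a vertex $v$, let $w_v$ be the word read by
going once round $S$ from $v$. These words are reduced because $w$ is
an immersion. They are distinct, since otherwise $w$ would be
invariant under a non-trivial rotation of $S$. Set
\[
v<v'\iff w_v<w_{v'}\,.
\]
Order the edges by their initial vertices, breaking ties arbitrarily;
edges with the same image are never tied. If $w(e)=a$ then
$w_{\tau(e)}=a^{-1}w_{\iota(e)}a$, in whichever direction we travel
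along $e$. Since conjugation by $a$ preserves the bi-ordering, the
lemma follows.
\end{proof}

Fix such orders. Note that the lemma still holds if both are reversed.

\subsection{Computing the characteristic of $\push$}

Construct the vertex set of $\push$ from that of $\Gamma$ by merging
the sets $A_v$ one at a time, in increasing order of $v$. Separately,
construct the edge set by merging the sets $A_e$ in increasing order
of $e$. For a cell $s$ of $S$, let
\[
n(s)=\text{the number of classes that meet $A_s$ just before its turn.}
\]
Explicitly, two distinct cells are in the same class at that moment if
they are joined by a chain of sets $A_{s_1},\dots,A_{s_k}$, each
meeting the next, with every $s_i<s$.

Merging $A_s$ lowers the number of classes by $n(s)-1$. Since $S$ has
as many vertices as edges,
\begin{equation}\label{eq: count}
\chi(\push)-\chi(\Gamma)=\sum_{e\in E_S}n(e)-\sum_{v\in V_S}n(v)\,.
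\end{equation}

\begin{lemma}\label{lem: monotone}
If $v$ is an endpoint of an edge $e$ of $S$, then $n(v)\leq n(e)$.
\end{lemma}

\begin{proof}
Write $v=\alpha(e)$ with $\alpha\in\{\iota,\tau\}$. As $\sigma$ is a
covering, $\alpha$ maps $A_{e'}$ onto $A_{\alpha(e')}$ for every edge
$e'$. Suppose that two members of $A_e$ are joined by a chain
$A_{e_1},\dots,A_{e_k}$ with every $e_i<e$. Sets that meet lie over
the same edge of $\Omega$, so $w(e_i)=w(e)$, and Lemma
\ref{lem: order} gives $\alpha(e_i)<v$. The chain
$A_{\alpha(e_1)},\dots,A_{\alpha(e_k)}$ then joins the images of these
two members in $A_v$. So $\alpha$ induces a surjection from the
classes counted by $n(e)$ to those counted by $n(v)$.
\end{proof}

\subsection{The end lemma and the proof of Theorem \ref{thm: main}}

Weak dependence provides an edge at whose turn there is nothing left
to merge.

\begin{lemma}[End lemma]\label{lem: end}
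After reversing the orders if necessary, some edge $e$ of $S$ has
$n(e)=1$.
\end{lemma}

\begin{proof}
Let $a$ be an edge of $w(S)$ with at most one boundary edge over it.
Form a bipartite graph $B$ whose black nodes are the edges
$e\in w^{-1}(a)$, whose white nodes are the members of the
corresponding sets $A_e$, and in which $e$ is joined to each member of
$A_e$. Since the square is branched, a black node has $d\geq2$
neighbours and a white node $f$ has $|\lambda^{-1}(f)|\geq1$. So at
most one node has fewer than two neighbours.

Call a non-empty set $U$ of nodes an \emph{end} if there is a node
$c\notin U$ such that every node of $U$ has at least two neighbours
and has all its neighbours in $U\cup\{c\}$. The complement of a
suitable single node is an end. Choose a minimal end $U$, with its
node $c$, and let $B'$ be the subgraph spanned by $U\cup\{c\}$. Then
\[
B'\smallsetminus u\text{ is connected for every }u\in U,
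\]
because a component that missed $c$ would be a smaller end, with $u$
in the role of $c$.

The set $U$ contains a white node, since a black node of $U$ has a
neighbour other than $c$. So $B'$ has at least two black nodes, and
either the greatest or the least of them lies in $U$. Reversing the
orders if necessary, we may assume that the greatest, $e$, lies in
$U$. Then $A_e$ is contained in the connected graph
$B'\smallsetminus e$, all of whose black nodes are less than $e$. This
says that $n(e)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose the orders as in Lemma \ref{lem: end}. By Lemma
\ref{lem: monotone}, some vertex $v_0$ has $n(v_0)=1$. The least edge
$e_0$ has $n(e_0)=|A_{e_0}|=d$. Deleting $e_0$ from $S$ leaves an arc.
Match each vertex $v\neq v_0$ with the first edge on the way from $v$
to $v_0$ in this arc. Only $e_0$ and $v_0$ are unmatched, so
\eqref{eq: count} and Lemma \ref{lem: monotone} give
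\[
\chi(\push)-\chi(\Gamma)\geq n(e_0)-n(v_0)=d-1\,.\qedhere
\]
\end{proof}

\section{Subgroups of one-relator groups}

From now on $w$ is an element of a free group $F$, and $G=F/\ncl{w}$.
Unless stated otherwise, $\pi(w)>1$.

\subsection{Primitivity rank and $w$-subgroups}

Let $\KK$ be the set of subgroups of $F$ of rank $\pi(w)$ that contain
$w$ as an imprimitive element; it is empty if $\pi(w)=\infty$. Its
maximal members are the \emph{$w$-subgroups} of \cite{LW}.

\begin{lemma}\label{lem: finite}
If $M\in\KK$, then no proper free factor of $M$ contains $w$. The set
$\KK$ is finite.
\end{lemma}

\begin{proof}
Such a free factor would have rank less than $\pi(w)$, and $w$ would
be imprimitive in it. It follows that $M$ is the fundamental group of
the image of the based loop spelling $w$ in the Schreier graph of $M$.
Only finitely many labelled graphs are quotients of that loop.
\end{proof}

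Let $K_1,\dots,K_n$ be the $w$-subgroups, and let $P_i$ be the image
of $K_i$ in $G$.

\subsection{Nielsen reduction and negative immersions}

\begin{definition}
A \emph{$w$-presentation} $(L,C)$ consists of a finitely generated
subgroup $L\leq F$ and a finite set $C\subseteq L$ of $F$-conjugates
of $w$, no two of which are conjugate in $L$. Its \emph{deficiency} is
$\delta(L,C)=\rk L-|C|$.
\end{definition}

We freely replace members of $C$ by $L$-conjugates. If $C$ is
independent, we may therefore write $L=L'*\langle c\rangle$ and
$C=C'\sqcup\{c\}$ with $C'\subseteq L'$. We call the $w$-presentation
$(L',C')$ a \emph{reduction} of $(L,C)$. It has the same deficiency,
and inclusion induces an isomorphism
\begin{equation}\label{eq: reduction}
L'/\ncl{C'}_{L'}\cong L/\ncl{C}_L\,.
\end{equation}
In particular, $L'$ and $L$ have the same image in $G$. Repeated
reduction either exhausts $C$ or leads to the situation of the next
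lemma.

\begin{lemma}\label{lem: pushout}
Let $(L,C)$ be a $w$-presentation with $C$ non-empty and dependent.
Then $L$ lies in a subgroup $K\leq F$ in which the members of $C$ are
imprimitive and conjugate to one another, and
\[
\pi(w)\leq\rk K\leq\delta(L,C)+1\,.
\]
\end{lemma}

\begin{proof}
Write $C=\{c_1,\dots,c_m\}$. This family is malnormal in $L$. Indeed,
suppose that $\langle c_j\rangle\cap g\langle c_k\rangle g^{-1}\neq1$
with $g\in L$. Since $w$ is neither a proper power nor conjugate to
its inverse, $c_j=gc_kg^{-1}$. So $j=k$, and $g$ lies in the
centraliser $\langle c_j\rangle$.

Write $c_j=t_jc_1t_j^{-1}$ with $t_1=1$, and let
$K=\langle L,t_2,\dots,t_m\rangle$. Theorem \ref{thm: algebraic} gives
$\rk K\leq\rk L-m+1$. If $c_1$ were primitive in $K$, then $C$ would
be independent by (F3). So it is imprimitive, and
$\rk K\geq\pi(c_1)=\pi(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: negative}]
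Take $w$ to be cyclically reduced, and suppose first that $\pi(w)>2$.
Let $Y\to X$ be an immersion with $Y$ compact and connected. The
1-skeleton of $Y$ is a subgraph of the Schreier graph of
$L=\pi_1(Y^{(1)})\leq F$. Each 2-cell is attached along a loop that
spells $w$ from some vertex $Lg$, and so gives an element
$gwg^{-1}\in L$. If $gwg^{-1}$ and $g'wg'^{-1}$ are conjugate in $L$,
then $g'\in Lg\langle w\rangle=Lg$, and the two cells coincide by
local injectivity. We therefore obtain a $w$-presentation $(L,C)$ of
deficiency $1-\chi(Y)$. If repeated reduction exhausts $C$, then $Y$
Nielsen reduces to a graph. Otherwise Lemma \ref{lem: pushout} gives
$\chi(Y)\leq2-\pi(w)<0$.

Conversely, suppose that $\pi(w)\in\{1,2\}$, and let $w$ be
imprimitive in a subgroup $M$ of rank $\pi(w)$. In the Schreier graph
of $M$, take a finite connected based subgraph with fundamental group
$M$, and attach a disc along $w$. The result immerses in $X$, has
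characteristic $2-\pi(w)\geq0$, and does not Nielsen reduce to a
graph. In the degenerate case $w=1$, the complex $X$ contains a
sphere.
\end{proof}

\subsection{Relations in finitely generated subgroups}

A single relation produces a $w$-presentation of small deficiency. The
second paragraph of the proof is the argument of Magnus
\cite{Magnus39}.

\begin{lemma}\label{lem: relation}
Let $M\leq F$ be finitely generated, and let $u\in M\smallsetminus1$
have trivial image in $G$. Then there is a $w$-presentation $(L,C)$
such that $L$ and $M$ have the same image in $G$, and
\begin{equation}\label{eq: properties}
M\leq L,\qquad w\in C,\qquad u\in\ncl{C}_L,\qquad\delta(L,C)<\rk M\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite set $C_0$ of conjugates of $w$ with $w\in C_0$ and
$u\in\langle C_0\rangle$. Put $L=\langle M,C_0\rangle$, and obtain $C$
from $C_0$ by keeping one element of each $L$-conjugacy class,
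including $w$. Only the bound on $\delta$ needs proof.

Let $E$ be the free product of $M$ with the abstract free group on the
set $C$. The natural map $E\to L$ is onto on abelianisations, so
$\rk L\leq\rk E=\rk M+|C|$. Suppose that equality holds. For every
$k$, the map $E/\gamma_kE\to L/\gamma_kL$ is onto, since it is a map
of nilpotent groups that is onto on abelianisations. The two groups
are isomorphic, and finitely generated nilpotent groups are Hopfian,
so the map is an isomorphism. Killing $C$ on both sides shows that
inclusion induces an isomorphism
\[
M/\gamma_kM\cong L/(\ncl{C}_L\,\gamma_kL)\,.
\]
Hence $u\in\gamma_kM$ for all $k$, which contradicts (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: free}, items (i) and (ii)]
Let $H\leq G$ be non-free of rank $r$. Lifts of $r$ generators of $H$
generate a subgroup $M\leq F$ of rank $r$, and $M\to H$ is not
injective. Lemma \ref{lem: relation} gives a $w$-presentation $(L,C)$
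with $\delta(L,C)<r$ such that $L$ has image $H$. Reduce it as far as
possible, which preserves both properties. Since $L$ surjects onto
$H$, we have $\rk L\geq r$, so $C$ is not empty. Lemma
\ref{lem: pushout} now gives $K\geq L$ with
\[
\pi(w)\leq\rk K\leq r\,,
\]
which proves (i). If $r=\pi(w)$, then a conjugate of $K$ belongs to
$\KK$ and so lies in some $K_i$. Thus $H$ is conjugate into $P_i$.
\end{proof}

\subsection{The structure of the $P_i$}

It remains to check that the $P_i$ are as described in Theorem
\ref{thm: free}; compare \cite[Theorem 6.17]{LW}. Here, and only here,
we quote two more classical results. Grushko's theorem says that rank
is additive under free products. A theorem of Whitehead
\cite[Proposition II.5.10]{LS} says that if $M$ is free of finite rank
and $M/\ncl{w}_M$ is free, then $w$ is trivial or primitive in $M$.

\begin{theorem}
The natural map $K_i/\ncl{w}_{K_i}\to P_i$ is an isomorphism. The
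group $P_i$ has rank $\pi(w)$ and is freely indecomposable.
\end{theorem}

\begin{proof}
Put $M=K_i$, and let $u\in M\smallsetminus1$ have trivial image in
$G$. By Lemma \ref{lem: relation}, there is a $w$-presentation $(L,C)$
that satisfies \eqref{eq: properties}. Choose one with $|C|$ minimal.

Suppose that $C$ is independent, with splitting
$L=L'*\langle c\rangle$. By (F3), $w$ is imprimitive in $L$, so
$c\neq w$. After conjugating the splitting we may take a reduction
$(L',C')$ with $w\in C'$. Then $M\leq L'$ by (F2) and Lemma
\ref{lem: finite}, and $u\in\ncl{C'}_{L'}$ by \eqref{eq: reduction}.
So $(L',C')$ also satisfies \eqref{eq: properties}, contrary to
minimality.

Hence $C$ is dependent, and the subgroup $K$ given by Lemma
\ref{lem: pushout} belongs to $\KK$. As $M$ is maximal in $\KK$, we
have $M=L=K$. The members of $C$ are therefore conjugate to $w$ in
$M$, and $u\in\ncl{w}_M$. This proves the first assertion.

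By Whitehead's theorem, $P_i$ is not free. It is generated by $\pi(w)$
elements, so its rank is exactly $\pi(w)$ by item (i). If it were a
non-trivial free product, both factors would have smaller rank by
Grushko's theorem. They would then be free by item (i), and so would
$P_i$.
\end{proof}

This completes the proof of Theorem \ref{thm: free}.

\end{document}
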